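\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ddbar}{\partial\bar\partial}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{maintheo}{\sc Theorem}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lem}[theo]{\sc Lemma}
\newtheorem{prop}[theo]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{\sc Definition}
\newtheorem{rem}[theo]{\sc Remark}

\title[Equidistribution of complex nodal sets]{Log-scale equidistribution of complex nodal sets for every eigenfunction of a negatively curved surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

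\begin{document}

\begin{abstract}
We study the zeros of analytically continued Laplace eigenfunctions in the Grauert tube of a compact, real analytic, negatively curved manifold of dimension $n$. For $n=2$ we prove that the zeros of every eigenfunction of frequency $\lambda$ equidistribute in all balls of radius $(\log\lambda)^{-\alpha}$, $\alpha<1/2$. For general $n$ we obtain the range $\alpha<1/(2n-2)$ along a density one subsequence, where Chang and Zelditch had $\alpha<1/(6n-2)$. Any exponent above $1/(2n-2)$ would improve B\'erard's bound on eigenvalue multiplicities. On compact hyperbolic manifolds of any dimension we also prove equidistribution at fixed scales for the entire sequence of eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed, connected, real analytic manifold of dimension $n\ge2$ with negative sectional curvature. An eigenfunction of frequency $\lambda$ is a real or complex valued solution of
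\[
(\Delta+\lambda^2)\phi=0,\qquad \|\phi\|_{L^2(M)}=1.
\]
It has a holomorphic extension $\phi^\C$ to a Grauert tube $M_{\tau_0}=\{\sqrt\rho<\tau_0\}$ whose radius, fixed in Section~\ref{S:back}, does not depend on $\lambda$. We write $\Z_\phi$ for the zero divisor of $\phi^\C$. Balls $B(\zeta,\epsilon)$ in the tube refer to the K\"ahler form $\omega=i\ddbar\rho$.

Zelditch \cite{Z07} proved that
\begin{equation}\label{E:global}
\frac1\lambda[\Z_\phi]\rightharpoonup\frac i\pi\ddbar\sqrt\rho
\end{equation}
along a density one subsequence of any orthonormal eigenbasis. Chang and Zelditch \cite{CZ} studied the same convergence in balls of radius $(\log\lambda)^{-\alpha}$. Their theorem concerns a density one subsequence, centers away from $M$, and the range $\alpha<\frac1{2(3n-1)}$. It rests on the small-scale quantum ergodicity of Han \cite{Han} and Hezari--Rivi\`ere \cite{HR}. We enlarge the range of $\alpha$ and allow all centers, and on surfaces we remove the subsequence.

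The trace measure of the limit current is
\[
\sigma:=\frac i\pi\ddbar\sqrt\rho\wedge\omega^{n-1}=\frac{n-1}{2\pi n}\,\frac{\omega^n}{\sqrt\rho}.
\]
The second equality follows from $(\ddbar\sqrt\rho)^n=0$ off $M$. Since $\sqrt\rho$ is comparable to the distance to $M$,
\begin{equation}\label{E:sigma}
\sigma(B(\zeta,\epsilon))\asymp\frac{\epsilon^{2n}}{\epsilon+\sqrt\rho(\zeta)}.
\end{equation}

\begin{defn}
A family of eigenfunctions has \emph{equidistributed zeros down to the scale $\delta=\delta(\lambda)$} if there is a constant $C$ such that
\begin{equation}\label{E:main}
\left|\frac1\lambda\int_{\Z_\phi}\eta-\int\frac i\pi\ddbar\sqrt\rho\wedge\eta\right|\le C\delta^2\,\|\ddbar\eta\|_\infty\,\sigma(B)
\end{equation}
for every member $\phi$ of large frequency, every ball $B\subset M_{\tau_0}$ of radius at least $\delta$, and every smooth $(n-1,n-1)$ form $\eta$ supported in $B$.
\end{defn}

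We check in Section~\ref{S:holes} that \eqref{E:main} implies the following. If $\epsilon\to0$ and $\epsilon/\delta\to\infty$, then for continuous $f$,
\begin{equation}\label{E:balls}
\frac1{\lambda\,\sigma(B(\zeta_0,\epsilon))}\int_{\Z_\phi\cap B(\zeta_0,\epsilon)}f\,\omega^{n-1}=f(\zeta_0)+o(1),
\end{equation}
locally uniformly in $\zeta_0\in M_{\tau_0}$, points of $M$ included. Our scale is
\[
\delta_n(\lambda):=\left(\frac{(\log\log\lambda)^2}{\log\lambda}\right)^{\frac1{2n-2}}.
\]

\begin{maintheo}\label{T:surf}
Let $n=2$. The family of all eigenfunctions has equidistributed zeros down to the scale $\delta_2(\lambda)=\log\log\lambda/\sqrt{\log\lambda}$. In particular, \eqref{E:balls} holds for every sequence of eigenfunctions with $\lambda\to\infty$ when $\epsilon=(\log\lambda)^{-\alpha}$ and $0<\alpha<\frac12$.
\end{maintheo}

\begin{maintheo}\label{T:dens}
Let $n\ge2$ and $a>0$. Every orthonormal eigenbasis has a subsequence which omits only $O(\Lambda^n(\log\Lambda)^{-a})$ members of frequency at most $\Lambda$, and which has equidistributed zeros down to the scale $\delta_n(\lambda)$. In particular, \eqref{E:balls} holds along one density one subsequence for $\epsilon=(\log\lambda)^{-\alpha}$ and all $0<\alpha<\frac1{2n-2}$.
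\end{maintheo}

The exponent $\frac1{2n-2}$ is tied to a well-known open problem. Let $m(\lambda)$ be the multiplicity of the eigenvalue $\lambda^2$. B\'erard's theorem \cite{Be} gives $m(\lambda)=O(\lambda^{n-1}/\log\lambda)$, and to our knowledge this has not been improved for general negatively curved manifolds.

\begin{prop}\label{P:barrier}
Fix $\zeta_0\in M_{\tau_0}\setminus M$ and let $\lambda^{-1/2}\le\epsilon(\lambda)\to0$. If \eqref{E:balls} holds with $f=1$ for all eigenfunctions, then $m(\lambda)=O(\lambda^{n-1}\epsilon^{2n-2})$. If it holds along a density one subsequence of every orthonormal eigenbasis, then the same bound holds along a density one subsequence of the spectrum, counted with multiplicity.
\end{prop}

Thus reaching any radius $o((\log\lambda)^{-1/(2n-2)})$ in either theorem would improve B\'erard's bound, for all or for almost all eigenvalues respectively. We do not claim that equidistribution fails at such radii.

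In higher dimensions we can remove the subsequence at fixed scales when the curvature is constant.

\begin{maintheo}\label{T:hyp}
Let $M$ be a compact real hyperbolic manifold of any dimension. Then \eqref{E:global} holds for every sequence of eigenfunctions with $\lambda\to\infty$.
\end{maintheo}

The proof in \cite{Z07} needs only that semiclassical measures have full support. This was exploited in \cite{Z12} for locally symmetric spaces by way of the Haar component theorem of \cite{AS}, a higher rank result which does not cover hyperbolic manifolds. Full support is known on surfaces by Dyatlov--Jin \cite{DJ} and Dyatlov--Jin--Nonnenmacher \cite{DJN}, so the fixed-scale case of Theorem~\ref{T:surf} follows from their work. On hyperbolic manifolds, Kim and Miller \cite{KM} show that the support contains the cosphere bundle of a compact totally geodesic submanifold of dimension at least two. This gives Theorem~\ref{T:hyp} when $M$ has no proper submanifold of that kind. We need no such hypothesis, and we make no claim about semiclassical measures.

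\begin{rem}
The formula in \cite[Theorem 1]{CZ} is normalized by $\epsilon^{2n-1}$ and has the model current $\frac i\pi\ddbar|\Im(\zeta-\zeta_0)|$. That is the scaling at points of $M$. Off $M$ the function $\sqrt\rho$ is smooth and the mass has order $\epsilon^{2n}$, by \eqref{E:sigma}. The formula therefore has to be corrected to \eqref{E:balls}, and our comparisons refer to the corrected statement.
\end{rem}

\begin{rem}
One would like Theorem~\ref{T:surf} in every dimension, with the scale $\delta_n$. We do not prove this. For $n\ge3$ and variable curvature we do not know whether even \eqref{E:global} holds for the entire sequence.
\end{rem}

\subsection{Outline of proof}
We do not use quantum ergodicity. By the potential theory of \cite{SZ,Z07,CZ}, equidistribution can fail only if the normalized extension of $\phi$ is extremely small on a whole ball. We call such a ball a hole. Smallness spreads from a hole along complexified geodesics, on which $\phi^\C$ is a holomorphic function of one variable (compare \cite{Z14}). Most geodesics enter the hole within time $c\log\lambda$, and this proves Theorem~\ref{T:dens}.

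For Theorem~\ref{T:surf} we follow the geometric scheme of \cite{DJ,DJN}: propagating the hole in both time directions up to the Ehrenfest time confines a function and its Fourier transform to porous sets. A hole of radius $\delta$ gives porosity $\nu\asymp\delta^2$ on about $\log\lambda$ dyadic scales. The best quantitative form of the Bourgain--Dyatlov uncertainty principle \cite{BD} known to us is that of Badalucco and Franchi \cite{BF}. It uses about $\nu^{-2}$ scales, which corresponds to $\alpha<\frac14$. Theorem~\ref{T:UP} below uses only $\nu^{-1}\log^2(1/\nu)$ scales. Its constant is very large, so the propagation estimates must have stretched exponential errors. We prove them directly from the eigenvalue equation.

For Theorem~\ref{T:hyp} we combine a sharp Gaussian propagation estimate with the Hopf lemma argument behind Kashiwara's watermelon theorem (see \cite{Sj}), and with the orbit closure theorem of \cite{KM}.

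\section{Background}\label{S:back}

Constants $c,C>0$ depend only on $(M,g)$ and the fixed radii below, unless indicated otherwise. The frequency $\lambda$ is always large.

\subsection{Grauert tubes and complexified geodesics}
Let $G^t$ be the geodesic flow on the unit tangent bundle $SM$, and let $\mu_L$ be the Liouville probability measure. We recall from \cite{GS,LS} that, for some $\tau_*>0$, the geodesic $\gamma_v$ with initial vector $v\in SM$ extends holomorphically to $|\Im s|<\tau_*$. The map $\tau v\mapsto\gamma_v(i\tau)$ is a diffeomorphism from the ball bundle of radius $\tau_*$ onto $M_{\tau_*}$, and
\[
\gamma_v(t+i\tau)=\gamma_{G^tv}(i\tau),\qquad\sqrt\rho(\gamma_v(s))=|\Im s|.
\]
We take $\tau_*$ so small that $g$ extends holomorphically to $M_{\tau_*}$ and the results quoted next hold there. Fix $\tau_0<\tau_1<\tau_*$ and a sufficiently small height $b\in(0,\tau_0/10)$.

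\subsection{Growth of complexified eigenfunctions}
Boutet de Monvel's theorem \cite{Bo,Le,Z12} says that, for $0<\tau<\tau_*$, the operator $e^{-\tau\sqrt{-\Delta}}$ maps the Sobolev space $W^s(M)$ isomorphically onto the holomorphic functions on $M_\tau$ with boundary values in $W^{s+\frac{n-1}4}(\partial M_\tau)$. In particular,
\begin{equation}\label{E:lower}
\int_{SM}e^{-2b\lambda}|\phi^\C(\gamma_v(ib))|^2\,d\mu_L(v)\ge c\lambda^{-\frac{n-1}2}.
\end{equation}
Sobolev embedding gives $|\phi^\C|\le\lambda^{C_0}e^{\lambda\sqrt\rho}$ on $M$ and on $\partial M_{\tau_1}$. The three lines theorem on each geodesic extends this to $M_{\tau_1}$. Hence
\[
U:=\lambda^{-C_0}e^{-\lambda\sqrt\rho}|\phi^\C|\le1\quad\text{on }M_{\tau_1}.
\]
For an orthonormal eigenbasis we also use the local Weyl law \cite[Theorem 2]{Z12}, in the form
\begin{equation}\label{E:weyl}
\sum_{\lambda_j\le\Lambda}e^{-2b\lambda_j}|\phi_j^\C(\zeta)|^2\le C\Lambda^{\frac{n+1}2},\qquad\zeta\in\partial M_b.
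\end{equation}

On the strip $0<\Im s<\tau_1$ define the holomorphic function
\[
F_v(s):=\lambda^{-C_0}e^{i\lambda s}\phi^\C(\gamma_v(s)),\qquad|F_v|=U\circ\gamma_v\le1.
\]
Let $\mathbb D$ be the disc $|s-ib|\le b/2$. Map the strip conformally onto the unit disc, sending $s_0\in\mathbb D$ to $0$. The sub-mean value inequality for $\log|F_v|\le0$ becomes
\begin{equation}\label{E:leaf}
\iint_{0<\Im s<\tau_1}e^{-C|\Re s|}\,\bigl|\log|F_v(s)|\bigr|\,dA(s)\le C\bigl|\log|F_v(s_0)|\bigr|.
\end{equation}
Finally, if $\widetilde F$ is formed from the eigenfunction $\bar\phi$, then $|\widetilde F_{-v}(-\bar s)|=|F_v(s)|$. We call this symmetry \emph{time reversal}.

\subsection{The tube function in Fermi coordinates}
Let $\gamma$ be a unit speed geodesic in $M$ if $n=2$, or in a totally geodesic surface in $M$ otherwise. Let $\mathbf n$ be its unit normal in that surface, and put $\Gamma(s,y)=\exp_{\gamma(s)}(y\,\mathbf n(s))$. The metric in these coordinates is
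\begin{equation}\label{E:fermi}
\bigl(1+\kappa(s)y^2+O(y^3)\bigr)ds^2+dy^2,
\end{equation}
where $-\kappa$ is the Gauss curvature along $\gamma$. Everything extends holomorphically to $|\Im s|,|y|\le2b$, with bounds independent of $\gamma$. A \emph{real Jacobi field} is a solution of $Y''=\kappa Y$ that is real on $\R$. Since $Y(t+i\tau)=Y(t)+i\tau Y'(t)+O(\tau^2)$, evaluation at $s$ identifies the real Jacobi fields with $\C$ when $|\Im s-b|\le b/2$.

\begin{lem}\label{L:fermi}
For $|\Im s-b|\le b/2$ and small complex $y$,
\[
\sqrt\rho(\Gamma(s,y))=\Im s+\tfrac12\Im(YY')(s)+O(|y|^3),
\]
where $Y$ is the real Jacobi field with $Y(s)=y$.
\end{lem}

\begin{proof}
Fix $t\in\R$ and a real Jacobi field $Y$. Let $(s(r),y(r))$ be the real unit speed geodesic with $(s,y,\dot y)=(t,\epsilon Y(t),\epsilon Y'(t))$ at $r=t$. Then $y=\epsilon Y+O(\epsilon^2)$, and \eqref{E:fermi} gives
\[
\dot s=1-\tfrac12(\kappa y^2+\dot y^2)+O(\epsilon^3)=1-\tfrac12\epsilon^2(YY')'+O(\epsilon^3).
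\]
At $r=t+i\tau$ we get $\sqrt\rho-\Im s=\tau-\Im s=\frac12\epsilon^2\Im(YY')(r)+O(\epsilon^3)$. The function $\sqrt\rho\circ\Gamma-\Im s$ is smooth and vanishes at $y=0$. Comparing terms of order $\epsilon$ shows that its linear part in $y$ vanishes. The terms of order $\epsilon^2$ then give its quadratic part.
\end{proof}

\section{Holes and the distribution of zeros}\label{S:holes}

\begin{defn}
An eigenfunction has a \emph{$\delta$-hole} at $v_0\in SM$ if $|F_v(s)|\le e^{-\sqrt\lambda}$ for all $v\in B(v_0,\delta)\subset SM$ and all $s\in\mathbb D$.
\end{defn}

\begin{prop}\label{P:holes}
Let $1/\log\lambda\le\delta\le c$. If $\phi$ has no $\delta$-hole, then \eqref{E:main} holds.
\end{prop}

\begin{proof}
Let $\zeta=\gamma_{v_0}(i\tau)$ with $0\le\tau<\tau_0$. There are $v\in B(v_0,\delta)$ and $s_0\in\mathbb D$ with $|F_v(s_0)|>e^{-\sqrt\lambda}$. Restrict the integral in \eqref{E:leaf} to the square $[0,\delta]+i[\tau,\tau+\delta]$. We find a point $\zeta'$ within $C\delta$ of $\zeta$ such that
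\[
|\log U(\zeta')|\le C\sqrt\lambda\,\delta^{-2}\le\lambda\delta^2.
\]
In a holomorphic chart, let $B'\supset B(\zeta,\delta)$ be a Euclidean ball of radius $C\delta$ about $\zeta'$. The function $\sqrt\rho$ is Lipschitz and has second derivatives $O(1/\sqrt\rho)$. So its mean over $B'$ exceeds $\sqrt\rho(\zeta')$ by at most $C\delta^2/(\delta+\sqrt\rho(\zeta))$. Since $\log U\le0$ and $\log U+\lambda\sqrt\rho$ is subharmonic, \eqref{E:sigma} gives
\[
\int_{B(\zeta,\delta)}|\log U|\,\omega^n\le C\lambda\delta^2\sigma(B(\zeta,\delta)).
\]
By a covering with bounded overlap and \eqref{E:sigma}, the same bound holds on every larger ball in $M_{\tau_0}$. The Poincar\'e--Lelong formula reads
\[
\frac1\lambda[\Z_\phi]-\frac i\pi\ddbar\sqrt\rho=\frac i{\pi\lambda}\ddbar\log U.
\]
Pairing it with $\eta$ proves \eqref{E:main}.
\end{proof}

Multiplying $\delta$ by a constant only changes $C$ in \eqref{E:main}. For Theorems~\ref{T:surf} and~\ref{T:dens} it therefore suffices to exclude $K\delta_n(\lambda)$-holes, with $K$ large and fixed.

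To deduce \eqref{E:balls} from \eqref{E:main}, we may take $f=1$. Put $B=B(\zeta_0,\epsilon)$. Approximate its indicator from above and below by smooth functions $\chi$ which vary only in a shell of width $a\epsilon$. For $\eta=\chi\omega^{n-1}$ the error in \eqref{E:main} is $O((\delta/a\epsilon)^2)\sigma(B)$. The shell has $\sigma$-measure $O(a^{1/3})\sigma(B)$ by H\"older's inequality, since $\dist(\cdot,M)^{-3/2}$ is integrable in codimension $n\ge2$. Let $\lambda\to\infty$ and then $a\to0$.

\begin{proof}[Proof of Proposition~\ref{P:barrier}]
If $\phi^\C$ vanishes to order $k$ at $\zeta_0$, Lelong's inequality gives $\int_{\Z_\phi\cap B(\zeta_0,\epsilon)}\omega^{n-1}\ge ck\epsilon^{2n-2}$. For $k=\lceil C\lambda\epsilon^2\rceil$ with $C$ large, the left side of \eqref{E:balls} is then at least $2$.

Choose holomorphic coordinates at $\zeta_0$ in which $\{z_1=0\}$ is noncharacteristic for $\Delta$. By the eigenvalue equation, the Taylor coefficients of order less than $k$ are determined by those of degree at most one in $z_1$. Vanishing to order $k$ thus imposes at most $2k^{n-1}$ linear conditions. If $m(\lambda)>4k^{n-1}$, the eigenspace has an orthonormal basis at least half of whose members vanish to order $k$. Both assertions follow.
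\end{proof}

\section{Typical eigenfunctions: Proof of Theorem~\ref{T:dens}}

\begin{lem}\label{L:hit}
For small $\delta$ and any $v_0\in SM$,
\[
\mu_L\{v:G^tv\notin B(v_0,\delta)\text{ for }0\le t\le T\}\le C\exp\bigl(-c\,\delta^{2n-2}T/|\log\delta|\bigr).
\]
\end{lem}

\begin{proof}
We use the symbolic coding of Anosov flows \cite{BR}. There are a mixing subshift of finite type $(\Sigma,\mathsf s)$, a Gibbs measure $m$, a H\"older function $r>0$ and a H\"older map $\pi\colon\Sigma\to SM$ with $\pi(\mathsf sx)=G^{r(x)}\pi(x)$. The measure $\mu_L$ is the normalized image of $m\otimes dt$, restricted to $0\le t<r(x)$, under $(x,t)\mapsto G^t\pi(x)$.

The flow box $\bigcup_{|t|\le1}G^tB(v_0,\delta/2)$ has measure at least $c\delta^{2n-2}$. So the set of $x$ with $G^t\pi(x)\in B(v_0,\delta/2)$ for some $|t|\le1+\max r$ has $m$-measure at least $c\delta^{2n-2}$. Let $E$ be the union of the cylinders on $[-k,k]$ that meet this set, where $k=\lceil C|\log\delta|\rceil$. By H\"older continuity, the orbit of $\pi(x)$ enters $B(v_0,\delta)$ in the same time range for all $x\in E$.

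By the Gibbs property, there is $k_0$ such that $m(E_1\cap E_2)\ge c\,m(E_1)m(E_2)$ whenever $E_1$ and $E_2$ depend on finite blocks of coordinates at distance $k_0$. By induction, the set of $x$ with $\mathsf s^{j(2k+k_0)}x\notin E$ for $1\le j\le l$ has measure at most $(1-c\delta^{2n-2})^l$. Take $l=\lfloor cT/k\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dens}]
Consider frequencies in $[\Lambda,2\Lambda]$. Put $\delta=K\delta_n(2\Lambda)$ and $T=c_1\log\Lambda$, with $c_1$ small. Let $\mathcal B$ be the set of $v$ whose orbit during $[0,T]$ misses some ball of radius $\delta$. Apply Lemma~\ref{L:hit} to the balls of radius $\delta/2$ about the points of a $\delta/2$-net. For $K$ large this gives
\[
\mu_L(\mathcal B)\le C\delta^{1-2n}\exp(-cK^{2n-2}\log\log\Lambda)\le(\log\Lambda)^{-a}.
\]
Suppose that $\phi_j$ has a $\delta$-hole, and let $v\notin\mathcal B$. Then $|F_v|\le e^{-\sqrt\Lambda}$ on $t+\mathbb D$ for some $t\in[0,T]$. By \eqref{E:leaf},
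\[
-\log|F_v(ib)|\ge ce^{-CT}\sqrt\Lambda\ge\Lambda^{1/4}.
\]
Hence \eqref{E:lower} holds for $\phi_j$, with a smaller $c$, when the integral is restricted to $\mathcal B$. Summing over such $j$ and using \eqref{E:weyl}, we see that there are at most $C\Lambda^n\mu_L(\mathcal B)$ of them. Discard them in each dyadic block and apply Proposition~\ref{P:holes} to the rest.
\end{proof}

\section{A Gaussian estimate along diverging geodesics}

Inequality \eqref{E:leaf} loses a constant factor in the exponent per unit of time. We now use the eigenvalue equation to avoid this loss. Given $v\in SM$, consider one of two families $v_\theta$ which equal $v$ at $\theta=0$.
\begin{itemize}
\item[(a)] If $n=2$, rotate $G^{-1}v$ by the angle $\theta$ and apply $G^1$.
\item[(b)] If the curvature is $-1$, let $v_\theta$, $\theta\in\R^{n-1}$, be the strong unstable leaf of $v$, with the base points parametrizing the horosphere isometrically.
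\end{itemize}
Under $(r,\theta)\mapsto\gamma_{v_\theta}(r)$ the metric becomes $dr^2+J^2d\theta^2$. For $\Re r\ge-\frac12$ and $|\Im r-b|\le b/2$ we have
\begin{equation}\label{E:J}
|J|\ge c,\qquad|J_r/J|\le C,\qquad\Im J^2\ge c|J|^2,\qquad|\nabla_\theta J^{-1}|\le C.
\end{equation}
In case (b) this is clear, as $J=e^r$. In case (a), $J_{rr}=\kappa J$ with $J=0$ and $J_r=1$ at $r=-1$. The quotient $k=J_r/J$ lies between positive constants for real $r\ge-\frac12$. The first three bounds follow from $J(t+i\tau)=J(t)(1+i\tau k(t)+O(\tau^2))$. For the fourth, the Riccati equation gives $(J^2k_\theta)_r=J^2\kappa_\theta=O(|J|^3)$. Integrate from $-1$, along the real axis and then vertically. Since $J$ grows exponentially, we get $|k_\theta|\le C|J|$. A second integration gives $|\partial_\theta\log J|\le C|J|$, as required.

Fix $0<\vartheta\le b/10$ and put
\[
p(t)=\sup\Bigl\{\frac1{2\Im J^2(t+i\tau,\theta)}:|\tau-b|\le2\vartheta,\ \text{all }\theta\Bigr\}\le C.
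\]

\begin{lem}\label{L:gauss}
Let $T\ge0$ and $0<D\le c_\vartheta$, and let $N$ be an integer with $1\le N\le2\lambda D^2$. Suppose that $|F_{G^Tv_\theta}|\le e^{-N}$ on $\mathbb D$ for all $|\theta|\le D$. Then, for $|\tau-b|\le\vartheta$,
\[
\log|F_v(i\tau)|\le-(1-\vartheta)N+\frac{N^2}{\lambda D^2}\int_0^Tp(t)\,dt+C_\vartheta\Bigl(\log\lambda+T+\frac{TN^2}\lambda\Bigr).
\]
\end{lem}

\begin{proof}
The function $u(r,\theta)=F_{v_\theta}(r)$ satisfies $|u|\le1$ and
\[
2i\lambda u_r=u_{rr}+(n-1)\frac{J_r}J(u_r-i\lambda u)+J^{-1}\operatorname{div}_\theta(J^{-1}\nabla_\theta u).
\]
Apart from $u_{rr}$, this is a heat equation in the direction of decreasing $t=\Re r$. We use Davies' method of exponential weights \cite{Da}. With norms in $L^2(d\theta)$, set
\[
\chi(\theta)=\bigl(e^{-N|\theta|/D}-e^{-N}\bigr)_+,\qquad\mathcal E(r)^2=\|\chi u(r,\cdot)\|^2+N^2e^{-2N}.
\]
Then $\|u\nabla\chi\|^2\le(N/D)^2(\|\chi u\|+e^{-N})^2\le(N^2+1)D^{-2}\mathcal E^2$. After integration by parts, the divergence term contributes to $-\frac12\partial_t\mathcal E^2$ the amount
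\[
\frac1{2\lambda}\Im\int J^{-2}\Bigl(\chi^2|\nabla u|^2+\chi\bar u\,(2\nabla\chi+\chi J\nabla J^{-1})\cdot\nabla u\Bigr)d\theta
\le\frac1{2\lambda}\int\frac{(|\nabla\chi|+C\chi|J|)^2}{\Im J^2}|u|^2\,d\theta.
\]
Here we completed the square in $\chi|\nabla u|/|J|^2$. By \eqref{E:J},
\begin{equation}\label{E:energy}
-\partial_t\mathcal E\le q(t)\mathcal E+\frac C\lambda\bigl(\|\chi u_r\|+\|\chi u_{rr}\|\bigr),\qquad q:=(1+\vartheta)\frac{N^2}{\lambda D^2}\,p+C_\vartheta\le C_\vartheta' N.
\end{equation}

We absorb the last term by iterating Cauchy's estimates. For $0\le j\le N$ let $\Omega_j$ be the rectangle
\[
-j\vartheta/N\le\Re r\le T+j\vartheta/N,\qquad|\Im r-\tau|\le j\vartheta/N.
\]
Let $q_1=C_1N^2/\lambda$, with $C_1$ to be chosen, and take $c_\vartheta$ so small that $q_1\le N$. Put
\[
\Theta(t)=\int_{\min(t,T)}^T(q+q_1),\qquad m_j=\sup_{r\in\Omega_j}e^{-\Theta(\Re r)}\mathcal E(r).
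\]
The function $\Theta$ varies by at most $C_\vartheta$ over a distance $\vartheta/N$. So $\|\chi u_r\|+\|\chi u_{rr}\|\le C_\vartheta N^2e^{\Theta(t)}m_{j+1}$ on $\Omega_j$, with $C_\vartheta$ independent of $C_1$. For $\Re r\ge T$ the hypothesis gives $\mathcal E\le2Ne^{-N}$. Integrating \eqref{E:energy} backward from $t=T$, we obtain
\[
m_j\le2Ne^{-N}+\frac{C_\vartheta N^2}{\lambda q_1}\,m_{j+1}\le2Ne^{-N}+\tfrac13m_{j+1}
\]
for $C_1$ large. Since $m_N\le2$, it follows that $\mathcal E(i\tau)\le5Ne^{-N+\Theta(0)}$.

Finally, $\chi\ge c$ on $|\theta|\le1/\lambda$. By Cauchy's estimates in the tube, the $k$th derivatives of $u(i\tau,\cdot)$ are $O_k(\lambda^k)$. Rescale this ball to unit size and interpolate between $L^2$ and $C^k$, with $k$ large in terms of $\vartheta$. This gives $|u(i\tau,0)|\le C_\vartheta(\lambda^n\mathcal E(i\tau))^{1-\vartheta}$, which is the claim.
\end{proof}

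\section{An uncertainty principle for sets of small porosity}

A closed set $X\subset\R$ is \emph{$\nu$-porous on scales $\ell_0$ to $\ell_1$} if every interval of length $\ell\in[\ell_0,\ell_1]$ contains an open interval of length $\nu\ell$ disjoint from $X$. We write $\hat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. All constants in this section are absolute.

\begin{theo}\label{T:UP}
There is a constant $K_0$ with the following property for all large $R$. Let $X,Y\subset\R$ be $\nu$-porous on scales $1/R$ to $R$, where $\nu=K_0(\log\log R)^2/\log R$. Then
\[
\|f\|_{L^2(\R)}\le e^R\bigl(\|f\|_{L^2(\R\setminus X)}+\|\hat f\|_{L^2(\R\setminus Y)}\bigr),\qquad f\in L^2(\R).
\]
\end{theo}

The proof is a descent, modeled on the auxiliary polynomial method of transcendence theory. If $f$ and $\hat f$ live on few short intervals, a dimension count gives a difference operator of low degree that almost annihilates $f$. The existence of that operator forces $f$ and $\hat f$ to live on still fewer intervals.

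\begin{proof}
Suppose that $\|f\|=1$ and that both norms on the right are at most $e^{-R}$. Put
\[
L=\log R,\qquad P=L^{-8},\qquad w=\nu P\ge L^{-9},\qquad H=wR/100.
\]

\emph{Step 1: Localization.} Let $\chi(x)=e^{-wx^2/2R}$. For $z=(x_0,\xi_0)$ put $f_z=\chi(-i\partial_x-\xi_0)\bigl(\chi(x-x_0)f\bigr)$. Plancherel's theorem gives
\[
\int|f_z(x)|^2\,d\xi_0=c\int\hat\chi(x-y)^2\chi(y-x_0)^2|f(y)|^2\,dy.
\]
So all but a fraction $O(e^{-wR/16})$ of the measure $|f_z(x)|^2dx\,dz$ lies where $\dist(x,X)\le w/4$ and $|x-x_0|\le R$. Integrating in $x_0$ instead gives the corresponding statement for $\hat f_z$, $Y$ and $\xi_0$. Hence there is a single $z$ for which both fractions are $O(e^{-wR/16})$. Translate, modulate and normalize $f_z$, and replace $X$ and $Y$ by the truncated neighborhoods. We may then assume that $X,Y\subset[-R,R]$ are $\nu/2$-porous on scales $P$ to $R$, and
\[
\|f\|=1,\qquad\|f\|_{L^2(\R\setminus X)}\le e^{-2H},\qquad\|\hat f\|_{L^2(\R\setminus Y)}\le e^{-2H}.
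\]

\emph{Step 2: Cells.} Choose $t_k\in[kP,(k+1)P]$ at distance at least $w/4$ from $X$. Call $I_k=[t_k,t_{k+1}]$ a cell, and put $g_k=1_{I_k}f$ and $x_k=(k+1)P$. Thus $|x-x_k|\le P$ on $I_k$. The convolution of $1_{I_k}$ with the Gaussian density of variance $w/R$ equals $1_{I_k}+O(e^{-2H})$ on $X$. Its Fourier transform has $L^1$ norm $O(e^{-2H})$ outside $[-R,R]$. Multiplying $f$ by this convolution, we find
\begin{equation}\label{E:band}
\|\hat g_k\|_{L^2(|\xi|>2R)}\le Ce^{-2H}.
\end{equation}
Call $I_k$ \emph{$s$-heavy} if $\|g_k\|\ge e^{-s}$. Make the same definitions for $\hat f$ and $Y$, and let $\mathcal N(s)$ be the total number of $s$-heavy cells of both kinds.

Let $m=\lceil6/\nu\rceil$. If an interval of length in $[P,R]$ is cut into $m$ equal parts, one of them misses $X$. So $X$ is covered by $2(m-1)^j$ intervals of length $Rm^{-j}\ge1$, where $j=\lfloor L/\log m\rfloor$. The same holds for $Y$. Every $H$-heavy cell meets $X$ or $Y$ respectively, and $j/m\ge cK_0\log L$. For $K_0$ large, therefore,
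\begin{equation}\label{E:start}
\mathcal N(H)\le C(R/P)e^{-j/m}\le RL^{-13}.
\end{equation}
We shall prove, with $h=H/4L$, that
\begin{equation}\label{E:descent}
\mathcal N(s-h)\le\tfrac12\mathcal N(s)\qquad\text{for }H/2\le s\le H.
\end{equation}
After $\lfloor2L\rfloor$ steps this gives $\mathcal N(H/2)=0$. Since only $O(R/P)$ cells meet $X$, that contradicts $\|f\|=1$.

\emph{Step 3: The auxiliary operator.} Fix $s$ and put $d=\lfloor4P\mathcal N(s)\rfloor\le RL^{-13}$. For coefficients with $\max|c_{jl}|=1$, define an operator $\mathcal A$ by
\[
\widehat{\mathcal Ag}(\xi)=\sum_{j=0}^dq_j(\xi)\,\hat g(\xi-j/R),\qquad q_j(\xi)=\sum_{l=0}^dc_{jl}e^{il\xi/R}.
\]
It is a sum of time-frequency shifts of size at most $d/R<w/4$. Let $X'$ and $Y'$ be the $P$-neighborhoods of the unions of the $s$-heavy cells of each kind, so that $|X'|,|Y'|\le4P\mathcal N(s)$. Put $\Pi=1_{X'}(x)1_{Y'}(-i\partial_x)$. Outside their heavy cells, $f$ and $\hat f$ have norm at most $Re^{-s}$. Hence $\|(1-\Pi)\mathcal Af\|\le R^3e^{-s}$.

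Suppose that $\|\mathcal Af\|\ge2R^3e^{-s}$ for every choice of coefficients. Then $\|\Pi g\|\ge\frac12\|g\|$ on a space of dimension $(d+1)^2$. The Hilbert--Schmidt bound, as in \cite{DS}, gives
\[
\tfrac14(d+1)^2\le\|\Pi\|_{HS}^2=|X'||Y'|/2\pi,
\]
contrary to the choice of $d$. So we may fix $\mathcal A$ with $\|\mathcal Af\|\le2R^3e^{-s}$. The difference $\mathcal Ag_k-1_{I_k}\mathcal Af$ involves $f$ only within $d/R$ of $t_k$ and $t_{k+1}$, hence only off $X$. Also, $\mathcal Ag_k$ is supported in an interval of length less than $1$. It follows that
\begin{equation}\label{E:ann}
|\widehat{\mathcal Ag_k}(\xi)|\le R^4e^{-s}\qquad\text{for all $k$ and all $\xi\in\R$}.
\end{equation}

\emph{Step 4: Polynomial approximation.} Put $N=\lfloor h/L\rfloor$ and $r=N/(PL)$. Then $dL\le N\le R$ and $cRL^{-4}\le r\le R$. Cover $[-2R,2R]$ by $O(L^4)$ intervals $J$ of length $r$. For an $(s-h)$-heavy cell $I_k$, put
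\[
\Psi_k(\xi)=e^{ix_k\xi}\hat g_k(\xi)/\|g_k\|,\qquad z_k=e^{ix_k/R}.
\]
We have $|x_k|\le2R$, and $|\Psi_k^{(l)}|\le P^l$ on $\R$ for all $l$. By \eqref{E:band}, $\sup_J|\Psi_k|\ge1/R$ for some $J$. Assign $k$ to one such $J$. We claim that each $J$ receives at most $CdL^3$ indices.

Fix $J$. Let $Q_k$ be the Taylor polynomial of $\Psi_k$ of degree less than $N$ at the center of $J$. On the doubled interval, $|\Psi_k-Q_k|\le(Pr)^N/N!\le(e/L)^N$. By \eqref{E:ann},
\begin{equation}\label{E:upper}
\Bigl|\sum_jq_j(\xi)z_k^jQ_k(\xi-j/R)\Bigr|\le R^4e^{-h}+R^2(e/L)^N\le(C/L)^N,\qquad\xi\in J.
\end{equation}
We use an elementary fact. If a polynomial of degree at most $d$ has a coefficient of modulus $a$, and $|z|=1$ is at distance at least $R^{-2}$ from its roots, then its value at $z$ has modulus at least $a(4R^2)^{-d}$. Indeed, each root $\zeta$ satisfies $|z-\zeta|\ge\frac12R^{-2}\max(1,|\zeta|)$, and $a$ is at most $2^d\prod\max(1,|\zeta|)$ times the modulus of the leading coefficient.

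For each assigned $k$, the following three bounds hold on a subset of $J$ of measure at least $r/2$:
\begin{equation}\label{E:good}
|Q_k(\xi)|\ge e^{-CN},\qquad S:=\sum_{Q_k(\xi')=0}\frac1{|\xi-\xi'|}\le C_2PL^2,\qquad\max_j|q_j(\xi)|\ge(4R^2)^{-d}.
\end{equation}
The first is Remez's inequality. For the second, delete the points within $r/(100N)$ of a root. The integral of $S$ over the rest of $J$ is $O(NL)$, and Chebyshev's inequality applies because $NL/r=PL^2$. The third follows from the elementary fact, outside a set of measure $O(d/R)$. Consequently there is one $\xi\in J$ at which \eqref{E:good} holds for at least half of the assigned indices. Fix this $\xi$.

\emph{Step 5: Counting cells.} Let $\zeta_1,\zeta_2,\dots$ be the roots of $p(z)=\sum_jq_j(\xi)z^j$. The points $z_k$ with $|x_k|\le2R$ lie on the unit circle with spacing $P/R$. Discard the $O(d)$ indices for which $z_k$ is within $P/R$ of a root. The sum over the remaining indices of
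\[
S'_k:=\frac1R\sum_i\Bigl(1+\frac1{|z_k-\zeta_i|}\Bigr)
\]
is $O(dL/P)$. After discarding $O(dL^3)$ more, we have $S'_k\le1/(3C_2PL^2)$.

Suppose that an index satisfying \eqref{E:good} survives. Put $\tilde p(t)=p(z_ke^{-t/R})$. Leibniz's rule, applied to the factorizations of $Q_k$ and $p$, gives
\[
|Q_k^{(l)}(\xi)|\le S^l|Q_k(\xi)|,\qquad|\tilde p^{(l)}(0)|\le(S'_k)^l|p(z_k)|.
\]
By Taylor's formula and $SS'_k\le\frac13$,
\[
\Bigl|\sum_jq_j(\xi)z_k^jQ_k(\xi-j/R)\Bigr|=\Bigl|\sum_{l\ge0}\frac{Q_k^{(l)}(\xi)\,\tilde p^{(l)}(0)}{l!}\Bigr|\ge(2-e^{1/3})\,|Q_k(\xi)p(z_k)|.
\]
The elementary fact and \eqref{E:good} give $|p(z_k)|\ge(4R^2)^{-2d}\ge e^{-5N}$. So the right side is at least $e^{-CN}$, which contradicts \eqref{E:upper} for large $L$. This proves the claim of Step 4.

Thus $f$ has at most $CdL^7\le C\mathcal N(s)/L$ cells that are $(s-h)$-heavy. The same argument applies with $f$ and $\hat f$ interchanged. This proves \eqref{E:descent}.
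\end{proof}

\section{Every eigenfunction on a surface: Proof of Theorem~\ref{T:surf}}

Let $n=2$ and $\delta=K\delta_2(\lambda)$, and put $N=\lfloor\lambda^{1/1000}\rfloor$. Suppose that $\phi$ has a $\delta$-hole at $v_0$. We construct a function that violates Theorem~\ref{T:UP}. The constants below do not depend on $K$.

\subsection{Gaps on stable and unstable arcs}
Let $J^u_t(v)$ be the unstable Jacobian of $G^t$. We use these standard facts for $t\ge0$; see \cite{KH}, \cite[\S2.1]{DJN} and \cite{Eb}.
\begin{itemize}
\item We have $\|dG^t(v)\|\asymp J^u_t(v)$. The stable direction contracts by a factor comparable to $1/J^u_t(v)$, because the flow preserves volume.
\item We have $J^u_t(v)\asymp J^u_t(v')$ if the two orbits stay close during $[0,t]$.
\item The strong stable and unstable leaves are uniformly smooth, and each is dense in $SM$.
\end{itemize}

\begin{lem}\label{L:gaps}
Every strong stable or unstable arc of length $\ell\in[N^2\lambda^{-1/2},1]$ contains a point $v$ such that $U\le e^{-N/2}$ on $B(\gamma_v(ib),c\delta^2\ell)$.
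\end{lem}

\begin{proof}
By time reversal, we may assume that the arc is unstable. Choose $t_1\ge1$ so that $v_1=G^{-t_1}v_0$ satisfies $J^u_{t_1}(v_1)=C_1/\delta$, with $C_1$ large. Then $G^{t_1}$ maps the local stable leaf of $v_1$ into $B(v_0,\delta/2)$.

By density, compactness and local product structure, there is $\ell_0\ge1$, independent of $v_1$, such that every unstable arc of length $\ell_0$ has a point that reaches this local stable leaf at a time in $[-1,1]$. Flow the given arc until its length is $\ell_0$. We find a point $v$ on the given arc and a time $0\le T\le C\log\lambda$ with
\[
G^Tv\in B(v_0,\delta/2),\qquad J^u_T(v)\le C/(\delta\ell).
\]
The first two facts and a continuity argument in $t$ give $G^TB(v,c\delta^2\ell)\subset B(v_0,\delta)$.

Now apply Lemma~\ref{L:gauss}, case (a), at each $v'\in B(v,c\delta^2\ell/2)$, with $\vartheta=b/10$ and $D=N\lambda^{-1/2}=o(\delta^2\ell)$. It gives $\log|F_{v'}(i\tau)|\le-(1-\vartheta)N+C\log\lambda\le-N/2$ for $|\tau-b|\le\vartheta$.
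\end{proof}

\subsection{A function of one variable}
By \eqref{E:lower} there is $v_*\in SM$ with $|F_{v_*}(ib)|\ge\lambda^{-C}$. We use Fermi coordinates $\Gamma$ along its geodesic. Let $A>0$ and $V>0$ be the unstable and stable Jacobi fields, normalized by $A(0)=1$ and $A'V-AV'=1$. On the real axis, $A'/A$, $-V'/V$ and $AV$ are all comparable to $1$. Define $T=O(\log N)$ by $A(-T)=N^{-8}$, and put $s_1=-T+ib$. Let $\Omega$ be the $b/2$-neighborhood of the segment $[s_1,ib]$. The function $\beta=V/A$ is real on $\R$ and satisfies $\beta'=-A^{-2}$. So on $\Omega$,
\[
cN^{-8}\le|A|\le C,\qquad-\Im\beta\asymp|A|^{-2}\ge c.
\]

Put $u(s,y)=\lambda^{-C_0}e^{i\lambda s}\phi^\C(\Gamma(s,\lambda^{-1/2}y))$. By \eqref{E:fermi}, the eigenvalue equation becomes
\begin{equation}\label{E:schr}
(-2i\partial_s+\partial_y^2+\kappa y^2)u=\mathcal Ru,
\end{equation}
where $\mathcal R$ is a second order operator in $(s,y)$ with holomorphic coefficients of size $O(\lambda^{-1/2}(1+|y|)^3)$. For $s\in\Omega$, real $|\xi|\le2N^{1/3}$ and complex $|x|\le4N^{10}$, define
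\[
w_\xi(s,x)=A^{1/2}e^{i\Phi}u(s,y),\qquad y=xA+\xi V,\qquad\Phi=\frac{A'y^2-2\xi y+V\xi^2}{2A}.
\]
One checks that $2\Phi_s+\Phi_y^2=\kappa y^2$ and $\Phi_y=xA'+\xi V'$. Therefore \eqref{E:schr} turns into
\begin{equation}\label{E:lens}
2i\partial_sw_\xi=A^{-2}\partial_x^2w_\xi+\mathcal R'w_\xi.
\end{equation}
Here $\mathcal R'$ is again of second order with holomorphic coefficients. Since $y$, $\Phi_y$ and $A^{-1}$ are $O(N^{10})$ and $\Phi_s=O(N^{20})$, these coefficients are $O(\lambda^{-1/2}N^{100})=O(N^{-400})$.

To find the size of $w_\xi$, write $y=Y(s)$ with $Y=a_1A+a_2V$ and $a_1,a_2\in\R$. The Wronskian relation gives
\[
\tfrac12YY'-\Phi=\tfrac12(2\xi-a_2)a_1-\tfrac12(a_2-\xi)^2\beta,\qquad x=a_1+(a_2-\xi)\beta.
\]
Since $\lambda^{-1/2}|y|^3\le1$, Lemma~\ref{L:fermi} yields
\begin{equation}\label{E:size}
|w_\xi(s,x)|\asymp|A|^{1/2}\,U\bigl(\Gamma(s,\lambda^{-1/2}y)\bigr)\exp\frac{(\Im x)^2}{2|\Im\beta(s)|}.
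\end{equation}

For $0\le m\le N$, let $\mathcal P_m$ be the set of $p\in C_c^\infty(-1,1)$ with $|p^{(k)}|\le(C_3N)^k$ for $0\le k\le2m$. If $C_3\ge4$ is large, there is $p_0\in\mathcal P_N$ with $p_0(0)=1$. This is the usual Ehrenpreis cutoff: convolve $1_{[-1/2,1/2]}$ with $2N$ mollifiers of radius $1/(8N)$. Define
\[
f(x)=p_0(N^{-10}x)\,w_0(ib,x),\qquad x\in\R.
\]
By \eqref{E:size}, $w_0(ib,\cdot)$ is bounded for $|\Im x|\le1$. Cauchy's estimates give $|f^{(k)}|\le C(k+1)^k$ for $k\le N$. Also $|f(0)|\ge\lambda^{-C}$. Taking $k=1$ and $k=\lfloor N^{1/3}/10\rfloor$, we obtain
\begin{equation}\label{E:f}
\|f\|_{L^2}\ge\lambda^{-C},\qquad\|\hat f\|_{L^2(|\xi|\ge N^{1/3})}\le e^{-cN^{1/3}}.
\end{equation}

\subsection{The Fourier transform of $f$}
The function $f$ records $\phi^\C$ along the unstable direction at time $0$. Its Fourier transform is controlled by $\phi^\C$ along the stable direction at time $-T$.

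\begin{lem}\label{L:four}
For $|\xi|\le2N^{1/3}$,
\[
|\hat f(\xi)|\le e^{CN^{2/3}}\Bigl(e^{-N}+\sup_{|y-\xi V(s_1)|\le CN^2}U\bigl(\Gamma(s_1,\lambda^{-1/2}y)\bigr)\Bigr).
\]
\end{lem}

\begin{proof}
Put $W(s,z)=w_\xi(s,N^{10}z-\xi\beta(ib))$. With $x=N^{10}z$, the definitions give
\begin{equation}\label{E:W}
W(ib,z)=e^{i\beta(ib)\xi^2/2}e^{-ix\xi}w_0(ib,x).
\end{equation}
For real $|z|\le1$, \eqref{E:size} gives $|W|\le Ce^{C\xi^2}U$. At $s=s_1$ the corresponding value of $y$ is $\xi V(s_1)+O(N^2)$. Since $|A|^{-2}N^{-20}\le CN^{-4}$, equation \eqref{E:lens} can be written as
\[
\partial_sW=\sum_{k+l\le2}\partial_s^k\partial_z^l(a_{kl}W),\qquad|a_{kl}|\le CN^{-4}.
\]
The coefficients are holomorphic for $|z|\le2$ and $s$ within $b/4$ of $[s_1,ib]$.

If $p\in\mathcal P_m$ and $l\le2$, then $a_{kl}(s,\cdot)p^{(l)}\in CN^{l-4}\mathcal P_{m-1}$. This follows from Cauchy's estimates and Leibniz's rule, because $\sum_i\binom ji\,i!\,(C_3N)^{j-i}\le2(C_3N)^j$ for $j\le2N$. Let $\Omega_j$ be the closed $jb/(5N)$-neighborhood of $[s_1,ib]$, and put
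\[
m_j=\sup\Bigl\{\Bigl|\int W(s,z)p(z)\,dz\Bigr|:s\in\Omega_j,\ p\in\mathcal P_{N-j}\Bigr\},\qquad0\le j\le N.
\]
Pair the equation with $p$ and integrate by parts in $z$. Each $s$-derivative on the right costs a factor $CN$ on passing from $\Omega_{j+1}$ to $\Omega_j$. Integrating from $s_1$, we get
\[
m_j\le2\sup_{-1\le z\le1}|W(s_1,z)|+C(T+1)N^{-2}m_{j+1}.
\]
The last coefficient is less than $1/e$, and $m_N\le Ce^{C\xi^2}$. Iterate to bound $m_0$, then take $p=p_0$ and use \eqref{E:W}.
\end{proof}

\subsection{Completion of the proof}
Define
\[
X=\{x:|f(x)|\ge e^{-N/4}\},\qquad Y=\{|\xi|\le N^{1/3}:|\hat f(\xi)|\ge e^{-N/4}\}.
\]
By \eqref{E:f}, the $L^2$ norms of $f$ off $X$ and of $\hat f$ off $Y$ are at most $e^{-cN^{1/3}}$.

Parametrize the unstable leaf of $v_*$ at constant speed as $a\mapsto v(a)$, with variation field $A$ at $a=0$. The distance from $\gamma_{v(a)}(ib)$ to $\Gamma(ib,aA(ib))$ is $O(a^2)$. This is $o(\lambda^{-1/2})$ when $a=\lambda^{-1/2}x$ and $|x|\le2N^{10}$. Let $I$ be an interval that meets $X$, of length between $N^3$ and $N^5$. Apply Lemma~\ref{L:gaps} to the arc corresponding to its middle third. By \eqref{E:size}, $|f|\le Ce^{-N/2}$ on a subinterval of length $c\delta^2|I|$. Hence $X$ is $c\delta^2$-porous on scales $N^3$ to $N^5$.

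Next parametrize the stable leaf of $G^{-T}v_*$ with variation field $V$. Its speed is comparable to $N^8$. At the parameter $\lambda^{-1/2}\xi$, the corresponding point of $\partial M_b$ is within $o(\lambda^{-1/2})$ of $\Gamma(s_1,\lambda^{-1/2}\xi V(s_1))$. An interval $I$ that meets $Y$, of length between $N^{-5}$ and $N^{-3}$, corresponds to an arc of length comparable to $|I|N^8\lambda^{-1/2}\ge N^3\lambda^{-1/2}$. Since $N^2=o(\delta^2N^3)$, Lemma~\ref{L:gaps} gives a subinterval of length $c\delta^2|I|$ on which the supremum in Lemma~\ref{L:four} is at most $e^{-N/2}$. Hence $Y$ is $c\delta^2$-porous on scales $N^{-5}$ to $N^{-3}$.

Replace $f(x)$ by $N^2f(N^4x)$. Both rescaled sets are $c\delta^2$-porous on scales $1/N$ to $N$. Take $R=N^{1/4}$, so that $\log R\asymp\log\lambda$. For $K$ large,
\[
c\delta^2=cK^2\frac{(\log\log\lambda)^2}{\log\lambda}\ge K_0\frac{(\log\log R)^2}{\log R}.
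\]
Theorem~\ref{T:UP} and \eqref{E:f} now give $\lambda^{-C}\le2\exp(N^{1/4}-cN^{1/3})$, which is false for large $\lambda$. So $\phi$ has no $\delta$-hole, and Proposition~\ref{P:holes} proves Theorem~\ref{T:surf}.\qed

\section{Hyperbolic manifolds: Proof of Theorem~\ref{T:hyp}}

Let $M$ have curvature $-1$. By passing to a double cover, we may assume that it is oriented.

\subsection{The contact set}
The plurisubharmonic functions $\sqrt\rho+\lambda^{-1}\log U$ are bounded above on $M_{\tau_1}$. By \eqref{E:lower}, their maxima on $\partial M_b$ tend to $b$. By \cite[Theorem 4.1.9]{Ho}, every sequence of eigenfunctions with $\lambda\to\infty$ has a subsequence along which
\[
\lambda^{-1}\log U\to-\psi\quad\text{in }L^1_{\rm loc}(M_{\tau_1}),
\]
where $\psi\ge0$ and $\sqrt\rho-\psi$ is plurisubharmonic. The same theorem (Hartogs' lemma) shows that eventually $U\le e^{-c\lambda}$ on any compact set where $\psi>0$, with $c$ depending on the set. By the Poincar\'e--Lelong formula, it suffices to prove that $\psi=0$ off $M$.

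Put $\mathcal K=\{v\in SM:\psi(\gamma_v(ib))=0\}$. This set is closed, and it is nonempty by \eqref{E:lower}. On the strip $0<\Im s<\tau_1$, the function $\psi\circ\gamma_v\ge0$ is superharmonic or identically $+\infty$. If it vanishes at one point, it vanishes identically. So $\mathcal K$ is flow invariant, and we must show that $\mathcal K=SM$.

Let $\widehat{\mathcal K}$ be the set of oriented orthonormal frames whose first vector lies in $\mathcal K$. We write $\gamma_q$ for the geodesic of the first vector of $q$, and $qa_t$ for the frame flow. For $x\in\R^{n-1}$ let $qu^+(x)$ and $qu^-(x)$ be the unstable and stable horospherical translates of $q$. They are normalized so that the base point moves in the direction $x$ of the frame, and $u^\pm(x)a_t=a_tu^\pm(e^{\pm t}x)$. Put
\[
X^\pm(q)=\{x\in\R^{n-1}:qu^\pm(x)\in\widehat{\mathcal K}\}.
\]

\begin{lem}\label{L:sharp}
If $t_k\to\infty$, $b_k\to b$ and $q_ka_{\pm t_k}\to q$, then
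\[
\liminf_{k\to\infty}e^{2t_k}\psi(\gamma_{q_k}(ib_k))\ge\sin(2b)\,\dist(0,X^\pm(q))^2.
\]
\end{lem}

\begin{proof}
By time reversal, it suffices to treat the plus sign. Let $0<D_1<\dist(0,X^+(q))$. The first vectors of $qu^+(x)$, $|x|\le D_1$, have a compact neighborhood disjoint from $\mathcal K$. For $v$ in that neighborhood, eventually $|F_v|\le e^{-c\lambda}$ on $\mathbb D$.

Fix $\vartheta$ and then a large $k$. Apply Lemma~\ref{L:gauss}, case (b), with
\[
T=t_k,\qquad D=D_1e^{-T},\qquad N=\lfloor2\lambda D^2\sin2b\rfloor\le c\lambda.
\]
Its hypothesis holds at all frames near $q_k$. Since $J=e^r$, we have $\int_0^Tp\le1/(4\sin(2b-4\vartheta))$. Letting $\lambda\to\infty$ gives
\[
\psi\ge D^2\Bigl(2(1-\vartheta)\sin2b-\frac{\sin^22b}{\sin(2b-4\vartheta)}-C_\vartheta TD^2\Bigr)
\]
almost everywhere near $\gamma_{q_k}(ib_k)$. By the sub-mean value inequality for $\sqrt\rho-\psi$, it holds at that point too. Let $k\to\infty$, then $\vartheta\to0$, and finally let $D_1$ increase.
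\end{proof}

\subsection{Normal directions produce horocycles}

\begin{lem}\label{L:melon}
Let $q\in\widehat{\mathcal K}$, and let $q_+$ be a limit point of $qa_t$ as $t\to+\infty$. Let $|\eta|=1$ and $\ell>0$. Suppose that $\xi_0$ is a point of $X^-(q)$ nearest to $\xi_0+\ell\eta$. Then $\R\eta\subset X^+(q_+)$.
\end{lem}

\begin{proof}
Replacing $q$ by $qu^-(\xi_0)$ does not change the limit points, so we may take $\xi_0=0$. Then $\dist(\xi\eta,X^-(q))=\xi$ for $0\le\xi\le\ell$. Choose $t_k\to\infty$ with $qa_{2t_k}\to q_+$. Put $q_k=qa_{t_k}$ and $\epsilon_k=e^{-t_k}$. Let $\Gamma_k$ be Fermi coordinates along $\gamma_{q_k}$ in the totally geodesic plane of direction $\eta$. Write $y\in\C$ as $y=xe^{ib}+\xi e^{-ib}$ with $x,\xi\in\R$, and define
\[
h_k(y)=\epsilon_k^{-2}\Bigl((\sqrt\rho-\psi)\bigl(\Gamma_k(ib,\epsilon_ky)\bigr)-b\Bigr)-\tfrac12\Im y^2.
\]
This function is subharmonic, and $h_k(0)=0$. For $Y=xe^s+\xi e^{-s}$ we have
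\[
\Im(YY')(ib)=(x^2+\xi^2)\sin2b,\qquad\Im y^2=(x^2-\xi^2)\sin2b.
\]
By Lemma~\ref{L:fermi}, locally uniformly in $y$,
\[
h_k(y)=\xi^2\sin2b-\epsilon_k^{-2}\psi\bigl(\Gamma_k(ib,\epsilon_ky)\bigr)+o(1).
\]

We have $\Gamma_k(ib,\epsilon_ky)=\gamma_{q'_k}(ib_k)$, where $b_k\to b$ and $q'_k$ is within $O(\epsilon_k^2)$ of $q_ku^+(\epsilon_kx\eta)u^-(\epsilon_k\xi\eta)$. The flow $a_t$ expands distances by at most $Ce^{|t|}$. So $q'_ka_{t_k}\to q_+u^+(x\eta)$ and $q'_ka_{-t_k}\to qu^-(\xi\eta)$. Lemma~\ref{L:sharp} gives
\begin{equation}\label{E:melon}
\limsup_{k\to\infty}h_k(y)\le\sin(2b)\Bigl(\xi^2-\max\bigl\{\dist(x\eta,X^+(q_+)),\dist(\xi\eta,X^-(q))\bigr\}^2\Bigr).
\end{equation}

Suppose that $x_0\eta\notin X^+(q_+)$, so that $x_0\ne0$. For small $a>0$, consider the parallelogram $|x|<|x_0|$, $-a<\xi<\ell-a$. The right side of \eqref{E:melon} is at most $a^2$ on its boundary. It is at most $-c$ on a segment $\{x=x_0,\ \xi_1\le\xi+a\le2\xi_1\}$, with $c,\xi_1>0$ independent of $a$. By Hopf's lemma, this segment has harmonic measure at least $ca$ as seen from $0$. The $h_k$ are uniformly bounded above on the parallelogram. The sub-mean value inequality and Fatou's lemma therefore give $0\le a^2-ca$. This is false for small $a$.
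\end{proof}

\subsection{Completion of the proof}
We use the following consequence of Ratner's theorems, \cite[Theorem 1.2]{KM}. For a frame $q$ and a unit vector $\eta$, the projection to $SM$ of the closure of $\{qu^+(x\eta)a_t:x,t\in\R\}$ is the unit tangent bundle of a compact immersed totally geodesic submanifold. That submanifold is tangent to the plane spanned by the first vector of $q$ and the direction $\eta$.

Let $\mathcal S$ be the family of totally geodesic subspaces of $\mathbb H^n$ of dimension at least two which have cocompact stabilizer in $\pi_1(M)$, and whose unit tangent vectors project into $\mathcal K$. Each member is determined by its finitely generated stabilizer, so $\mathcal S$ is countable. In the situation of Lemma~\ref{L:melon}, the plane determined by $\eta$ and a lift of $q_+$ lies in a member of $\mathcal S$.

If $\mathcal S$ is empty, take any $q\in\widehat{\mathcal K}$. The situation of Lemma~\ref{L:melon} cannot occur, so $X^-(q)=\R^{n-1}$.

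Otherwise choose $\Sigma\in\mathcal S$ of maximal dimension. Every other member meets $\Sigma$ in a proper subspace or not at all. By countability and Poincar\'e recurrence, there is a frame whose first vector is tangent to $\Sigma$ and to no other member, and whose projection $q$ to $M$ is recurrent. Let $E\subset\R^{n-1}$ consist of the directions of this frame that are tangent to $\Sigma$. Then $E\subset X^-(q)$. Take $q_+=q$ in Lemma~\ref{L:melon}. Every $\eta$ that occurs there lies in $E$. So the gradient of the Lipschitz function $\dist(\cdot,X^-(q))$ lies in $E$ almost everywhere, and $X^-(q)$ is invariant under translation by $E^\perp$. Again $X^-(q)=\R^{n-1}$.

In both cases $\mathcal K$ contains a whole strong stable leaf. Such leaves are dense \cite{Eb}, so $\mathcal K=SM$. This proves Theorem~\ref{T:hyp}.\qed

\end{document}
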